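\documentclass[3p,a4paper]{elsarticle}
\usepackage{amssymb,amsthm,amsmath,esint}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\divv}{div}

\begin{document}
\begin{frontmatter}
\title{Partial regularity for non-diagonal parabolic systems without caloric approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short direct proof of Burczak's theorem on almost everywhere H\"older continuity of gradients for parabolic systems of $p$-growth, $p\ge2$, driven by the symmetric gradient. The decay of the excess is read off from Duhamel's formula, with no use of compactness, Korn's inequality or boundary value problems.
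\end{abstract}
\end{frontmatter}

\section{Introduction}

Solutions of the evolutionary $p$-Laplace system have H\"older continuous gradients, see \cite{DiB}. Models of non-Newtonian fluids lead instead to systems in which only the symmetric gradient $\D u=(\nabla u+\nabla^Tu)/2$ appears. We study
\begin{equation}\label{sys}
u_t-\divv A(z,u,\D u)=0,
\end{equation}
with the model case
\begin{equation*}
u_t-\divv\left[(1+|\D u|^2)^{\frac{p-2}{2}}\D u\right]=0,\qquad p\ge2 .
\end{equation*}
Burczak \cite{Bur} proved that the gradient of a weak solution to \eqref{sys} is H\"older continuous on an open set of full measure. Our purpose is to give a simpler proof of this theorem.

Let us recall how such results have been obtained. Duzaar and Mingione \cite{DM} introduced the caloric approximation lemma, which produces by contradiction a solution of the linearized system close to $u$. The method was extended to $p>2$ in \cite{DMS}, to $p<2$ in \cite{Sch} and to Orlicz growth in \cite{FILV}, always for full gradients. Its symmetric version in \cite{Bur} rests on a parabolic compactness theorem, an auxiliary boundary value problem, Korn's inequalities in $L^2$ and $L^p$, and Campanato's theory of linear systems. Ok, Scilla and Stroffolini \cite{OSS} removed compactness from the full-gradient approximation lemma by means of duality, Calder\'on--Zygmund estimates and parabolic Lipschitz truncation. For elliptic problems there are direct arguments without Lipschitz truncation \cite{GK,BGIK}, based on the $L^p$ theory of the Dirichlet problem.

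Here no comparison solution is constructed. We smooth the localized solution with the semigroup of the linearized system and write down the improved affine approximation as an explicit integral. The only linear theory needed is one pointwise bound for the fundamental solution, which we prove. Otherwise we use the Fourier transform, the inequalities of H\"older, Young and Poincar\'e, Steklov averages and Lebesgue's differentiation theorem.

Several ingredients are borrowed. The $L^2$--$L^p$ excess and the estimates of Section \ref{sec:local} are versions of those in \cite{DMS,Bur}, and weighted means were used for parabolic systems in \cite{GS}. The iteration is Campanato's \cite{Cam}, arranged as in \cite{Caf}. The bound for the smoothing error is a pseudo-Poincar\'e inequality, see \cite{SC}, and mollification was used to prove Schauder estimates in \cite{Tru}. What is new, as far as we know, is Lemma \ref{lem:affine} and its use in place of caloric approximation.

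\section{Notation and statement of the result}

Let $\Omega\subset\R^d$ be open and $Q=\Omega\times(-T,0)$. For $z=(x,t)$ put $d_2(z)=|x|+|t|^{1/2}$ and $Q_r(z)=B_r(x)\times(t-r^2,t)$, and let $Q_r=Q_r(0)$. The mean of $g$ over $Q_r(z)$ is $(g)_{z,r}$. We write $\Sym$ for the symmetric $d\times d$ matrices and $\xi^s$ for the symmetric part of $\xi$. Affine functions depend on $x$ only, and we set
\[
|l|_{x_0}=|l(x_0)|+|\nabla l|,\qquad W(\xi)=|\xi|^2+|\xi|^p .
\]
Note that $W(\xi+\xi')\le C(W(\xi)+W(\xi'))$.

Let $p\ge2$, $\beta\in(0,1)$ and $\lambda,L>0$. The main part $A\colon Q\times\R^d\times\Sym\to\Sym$ is of class $C^1$ in its last variable $q$, and we assume the following.
\begin{itemize}
\item For all $z,u$ and all $q,\xi\in\Sym$,
\begin{align}
|A(z,u,q)|&\le L(1+|q|^{p-1}) &&\text{(growth)},\label{growth}\\
\partial_qA(z,u,q)\xi\cdot\xi&\ge\lambda(1+|q|^2)^{\frac{p-2}2}|\xi|^2 &&\text{(ellipticity)}.\label{ell}
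\end{align}
\item For every $M$ there are a constant $L_M$ and a function $\omega_M$ with $\lim_{s\to0}\omega_M(s)=0$ such that, whenever $|u|,|\tilde u|,|q|,|\tilde q|\le M$,
\begin{gather}
|A(z,u,q)-A(\tilde z,\tilde u,q)|\le L_M\big(d_2(z-\tilde z)+|u-\tilde u|\big)^\beta,\label{hold}\\
|\partial_qA(z,u,q)|\le L_M,\qquad |\partial_qA(z,u,q)-\partial_qA(z,u,\tilde q)|\le\omega_M(|q-\tilde q|).\label{cont}
\end{gather}
\end{itemize}

\begin{rem}
These conditions follow from those of \cite[Section 2]{Bur}. The weak symmetrizing property $A\cdot\eta\ge A\cdot\eta^s$ assumed there, applied to $\pm\eta$, says that $A$ has symmetric values. Conditions \eqref{growth} and \eqref{ell} are assumed there verbatim. Conditions \eqref{hold} and \eqref{cont} are special cases of the H\"older, boundedness and continuity hypotheses there. We do not need the coercivity of $A$, the symmetry of $\partial_qA$ as a bilinear form, or any concavity of the modulus of continuity.
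\end{rem}

\begin{theo}\label{main}
Let $u\in C(-T,0;L^2(\Omega))\cap L^p(-T,0;W^{1,p}(\Omega))$ be a weak solution to \eqref{sys} under \eqref{growth}--\eqref{cont}, and let
\[
\cR=\Big\{z\in Q:\ \liminf_{\varrho\to0}\fint_{Q_\varrho(z)}|\nabla u-(\nabla u)_{z,\varrho}|^p=0,\quad
\limsup_{\varrho\to0}\big(|(u)_{z,\varrho}|+|(\nabla u)_{z,\varrho}|\big)<\infty\Big\}.
\]
There is an open set $\tilde Q$ with $\cR\subset\tilde Q\subset Q$ and $|Q\setminus\tilde Q|=0$ such that
\[
\nabla u\in C^{\beta,\frac\beta2}(\tilde Q),\qquad u\in C^{1,\frac12}(\tilde Q).
\]
\end{theo}

As in \cite{Bur}, the conclusion is local: near each point of $\tilde Q$, and with respect to $d_2$, the gradient is $\beta$-H\"older continuous and $u$ is Lipschitz continuous.

\section{Outline of the paper}

The proof has three steps.
\begin{enumerate}
\item Section \ref{sec:aux} contains the main point. A function that solves a linear system up to an error small in $L^1$ is close to an affine function on a smaller cylinder (Lemma \ref{lem:affine}). To see this we apply the linear semigroup for a short time $\tau$. This changes the function by $\sqrt\tau$ times its \emph{symmetric} gradient, in $L^2$ and $L^p$ alike, so Korn's inequality is not needed. It also makes the kernel in Duhamel's formula bounded, so an error small in $L^1$ has a uniformly small effect.
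\item Section \ref{sec:local} gives the linearization and the inequalities of Caccioppoli and Poincar\'e for the rescaled solution.
\item Section \ref{sec:partial} combines these into a decay estimate, iterates it, and obtains both assertions of Theorem \ref{main} at once.
\end{enumerate}
Two routine computations are carried out in the Appendix.

\section{Auxiliary results}\label{sec:aux}

Let $\cA\colon\Sym\to\Sym$ be linear, with $\cA\xi\cdot\xi\ge\lambda|\xi|^2$ and $|\cA|\le\Lambda$. In this section $C$ depends only on $d,p,\lambda,\Lambda$. The Fourier symbol of $-\divv\cA\D$ is the matrix $a(k)$ given by
\[
a(k)\nu=\big(\cA(\nu\otimes k)^s\big)k,\qquad k,\nu\in\R^d.
\]
For $t>0$ let $\Gamma(t)=\Gamma(\cdot,t)$ be the convolution kernel of the Fourier multiplier $e^{-ta(k)}$, and put $\Gamma(t)=0$ for $t\le0$. The following classical bound is proved in the Appendix.

\begin{lem}\label{lem:kernel}
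$\Gamma$ is smooth in $\R^{d+1}\setminus\{0\}$, and for all $i,j\ge0$
\begin{equation}\label{kernel}
|\partial_t^i\nabla^j\Gamma(z)|\le C(i,j)\,d_2(z)^{-d-2i-j}.
\end{equation}
In particular, for $t>0$,
\begin{equation}\label{kernel2}
\|\nabla\Gamma(t)\|_{L^1(\R^d)}\le Ct^{-\frac12},\qquad \|\nabla\Gamma(t)\|_{L^\infty(\R^d)}\le Ct^{-\frac{d+1}2}.
\end{equation}
\end{lem}

\begin{lem}[Affine approximation]\label{lem:affine}
Let $0<\theta\le1/8$ and put $\tau=\theta^{d+6}$, $\kappa=\theta^2\tau^{(d+1)/2}$. Let $v\in L^p(-\frac14,0;W^{1,p}(B_{1/2}))$ and $G\in L^1(Q_{1/2})$ satisfy $v_t=\divv G$ in the sense of distributions. Suppose that, for some $\gamma\in(0,1]$,
\begin{equation}\label{small}
\int_{Q_{1/2}}W(v)+W(\D v)\le\gamma^2,\qquad \int_{Q_{1/2}}|G-\cA\D v|\le\kappa\gamma .
\end{equation}
Then there is an affine function $m$ such that
\[
|m|_0\le C_0\gamma,\qquad \fint_{Q_\theta}W\Big(\frac{v-m}{\theta}\Big)\le C_0\theta^2\gamma^2,
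\]
where $C_0=C_0(d,p,\lambda,\Lambda)$.
\end{lem}

\begin{proof}
Fix a smooth cutoff $\zeta$ that equals $1$ on $Q_{1/4}$ and vanishes near the parabolic boundary of $Q_{1/2}$. Extend $w=\zeta v$ by zero to $\R^d\times(-\infty,0)$. Then
\[
w_t-\divv\cA\D w=f_0+\sum_{j=1}^d\partial_jf_j,\qquad f_0=\zeta_tv-G\nabla\zeta,\quad f_j=(\zeta G-\cA\D w)e_j .
\]
On $Q_{1/4}$ we have $f_0=0$ and $f_j=(G-\cA\D v)e_j$. By \eqref{small} and H\"older's inequality,
\begin{equation}\label{data}
\int W(\D w)\le C\gamma^2,\qquad \sum_{j=0}^d\int|f_j|\le C\gamma,\qquad \sum_{j=1}^d\int_{Q_{1/4}}|f_j|\le C\kappa\gamma .
\end{equation}
Put $w^\tau(t)=\Gamma(\tau)*w(t)$, the convolution being in $x$, and write $\Gamma_0=\Gamma$, $\Gamma_j=\partial_j\Gamma$. For almost every $t<0$,
\begin{align}
w^\tau(t)-w(t)&=\sum_{j=1}^d\int_0^\tau\Gamma_j(s)*\big(\cA\D w(t)\,e_j\big)\,ds,\label{id1}\\
w^\tau(x,t)&=\sum_{j=0}^d\int_{Q_{1/2}}\mathbf 1_{\{s<t\}}\,\Gamma_j(x-y,t+\tau-s)f_j(y,s)\,dy\,ds.\label{id2}
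\end{align}
Both identities are checked by taking the Fourier transform in $x$. The first becomes $e^{-\tau a}-I=-\int_0^\tau e^{-sa}a\,ds$, applied to $\hat w(t)$. The second is the variation of constants formula for the ordinary differential equation $\hat w_t+a\hat w=\hat f_0+\sum_{j\ge1} ik_j\hat f_j$, multiplied by $e^{-\tau a}$.

\emph{The smoothing error.} By \eqref{id1}, \eqref{kernel2} and Young's convolution inequality,
\[
\|w^\tau-w\|_{L^2}\le C\sqrt\tau\,\|\D w\|_{L^2},\qquad \|w^\tau-w\|_{L^p}\le C\sqrt\tau\,\|\D w\|_{L^p}.
\]
Since $\sqrt\tau/\theta\le1$ and $w=v$ on $Q_\theta$, this gives
\begin{equation}\label{err}
\fint_{Q_\theta}W\Big(\frac{v-w^\tau}{\theta}\Big)\le C\theta^{-d-2}\,\frac{\tau}{\theta^2}\,\gamma^2=C\theta^2\gamma^2 .
\end{equation}

Now let $(x,t)\in Q_\theta$, and split the integral in \eqref{id2} between $Q_{1/4}$ and $S=Q_{1/2}\setminus Q_{1/4}$.

\emph{The near part.} On $Q_{1/4}$ only $j\ge1$ contributes, and the kernel is evaluated at times larger than $\tau$. By \eqref{kernel2} and \eqref{data}, this part is at most $C\tau^{-(d+1)/2}\kappa\gamma=C\theta^2\gamma$ in absolute value.

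\emph{The far part.} Let $(y,s)\in S$, so that $|y|\ge1/4$ or $s\le-1/16$. By \eqref{kernel}, the function $(x',t')\mapsto\Gamma_j(x'-y,t'-s)$ has $C^2$ norm at most $C$ on $\{|x'|\le1/8,\ |t'|\le1/64\}$. Since $\Gamma$ vanishes for nonpositive times,
\[
\mathbf 1_{\{s<t\}}\,\Gamma_j(x-y,t+\tau-s)=\Gamma_j(x-y,t'-s),
\]
where $t'=t+\tau$ if $s<t$ and $t'=t$ otherwise. In both cases $|t'|\le\theta^2$. By Taylor's formula this kernel differs from $\Gamma_j(-y,-s)+(x\cdot\nabla)\Gamma_j(-y,-s)$ by at most $C(|x|^2+|t'|)\le C\theta^2$. Hence, by \eqref{data}, the far part differs by at most $C\theta^2\gamma$ from the affine function
\[
m(x)=\sum_{j=0}^d\int_S\big[\Gamma_j(-y,-s)+(x\cdot\nabla)\Gamma_j(-y,-s)\big]f_j(y,s)\,dy\,ds,
\]
and $|m|_0\le C\gamma$.

Thus $|w^\tau-m|\le C\theta^2\gamma$ on $Q_\theta$. As $\theta\gamma\le1$, we get $W((w^\tau-m)/\theta)\le C\theta^2\gamma^2$ there. Together with \eqref{err} this proves the lemma.
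\end{proof}

\section{Local estimates}\label{sec:local}

From now on $u$ is the solution from Theorem \ref{main}. Fix $M\ge1$, a cylinder $Q_r(z_0)\Subset Q$ with $r\le1$, and an affine function $l$ with $|l|_{x_0}\le M$. The constants $c,C>0$ in this section depend only on $M$ and the structure of $A$. For $(x,t)\in Q_1$ and $z=(x_0+rx,t_0+r^2t)$ define
\[
v(x,t)=\frac{(u-l)(z)}{r},\qquad G(x,t)=A(z,u(z),\D u(z))-A(z_0,l(x_0),\D l).
\]
Then $G$ is symmetric, $G\in L^{p'}(Q_1)$, and $v_t=\divv G$ in $Q_1$. The linearized coefficient
\[
\cA=\partial_qA(z_0,l(x_0),\D l)
\]
meets the assumptions of Section \ref{sec:aux} with $\Lambda=L_M$. The \emph{excess} is
\[
E(z_0,r,l)=\fint_{Q_r(z_0)}W\Big(\frac{u-l}{r}\Big)=\fint_{Q_1}W(v).
\]
The structure of $A$ enters the rest of the proof through the next lemma, proved in the Appendix.

\begin{lem}[Algebraic inequalities]\label{lem:alg}
Let $b=r^\beta(1+|v|)$. For every $\varepsilon>0$, almost everywhere in $Q_1$,
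\begin{align}
G\cdot\D v&\ge cW(\D v)-Cb^2,\label{a1}\\
|G|&\le C\big(|\D v|+|\D v|^{p-1}+b\big),\label{a2}\\
|G-\cA\D v|&\le\varepsilon|\D v|+C_\varepsilon|\D v|^p+Cb.\label{a3}
\end{align}
\end{lem}

\begin{lem}[Caccioppoli inequality]\label{lem:cacc}
$\displaystyle\int_{Q_{1/2}}W(\D v)\le C\big(E(z_0,r,l)+r^{2\beta}\big)$.
\end{lem}

\begin{proof}
Take a smooth cutoff $0\le\eta\le1$ that equals $1$ on $Q_{1/2}$ and vanishes near the parabolic boundary of $Q_1$. Test $v_t=\divv G$ with $\eta^pv$, using Steklov averages, and drop the nonnegative term at the final time. Since $G$ is symmetric,
\[
\int_{Q_1}\eta^p\,G\cdot\D v\le C\int_{Q_1}|v|^2+C\int_{Q_1}\eta^{p-1}|G||v| .
\]
By \eqref{a2}, Young's inequality and $\eta^{2p-2}\le\eta^p$,
\[
\eta^{p-1}|G||v|\le\varepsilon\eta^pW(\D v)+C_\varepsilon W(v)+Cb^2 .
\]
Use \eqref{a1} on the left and absorb the term with $\varepsilon$. It remains to note that $b^2\le2r^{2\beta}+2|v|^2$.
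\end{proof}

\begin{lem}[Poincar\'e inequality]\label{lem:poin}
There is $r_0>0$, depending only on $M$ and the structure of $A$, with the following property. If $r\le r_0$, $\int_{Q_1}v=0$ and $\|\nabla v\|_{L^p(Q_1)}\le1$, then
\[
\|v\|_{L^p(Q_1)}\le C\big(\|\nabla v\|_{L^p(Q_1)}+r^\beta\big).
\]
\end{lem}

\begin{proof}
All norms are over $Q_1$. Fix $\phi\in C_0^\infty(B_1)$ with $\int\phi=1$ and let $\mu(t)=\int_{B_1}v(x,t)\phi(x)\,dx$. Poincar\'e's inequality on time slices gives $\|v-\mu\|_{L^p}\le C\|\nabla v\|_{L^p}$. The equation gives $\mu'=-\int_{B_1}G\nabla\phi$, so $\mu$ differs from its mean $\bar\mu$ over $(-1,0)$ by at most $C\|G\|_{L^1}$. Since $v$ has mean zero, \eqref{a2} yields
\[
\|v\|_{L^p}\le2\|v-\bar\mu\|_{L^p}\le C\big(\|\nabla v\|_{L^p}+\|G\|_{L^1}\big)\le C\big(\|\nabla v\|_{L^p}+r^\beta+r^\beta\|v\|_{L^p}\big).
\]
The last term is absorbed when $r$ is small.
\end{proof}

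\section{Partial regularity}\label{sec:partial}

The hypotheses of the following lemma are arranged so that they pass from $(r,\gamma)$ to $(\theta r,\theta^\beta\gamma)$.

\begin{lem}[Excess decay]\label{lem:step}
For every $M\ge1$ there are $\theta,\delta\in(0,1)$ and $C_*$ with the following property. If $Q_r(z_0)\Subset Q$ and
\begin{equation}\label{hyp}
|l|_{x_0}\le M,\qquad 0<\gamma\le\delta,\qquad r^\beta\le\delta\gamma,\qquad E(z_0,r,l)\le\gamma^2,
\end{equation}
then there is an affine function $l'$ such that
\begin{equation}\label{step}
E(z_0,\theta r,l')\le(\theta^\beta\gamma)^2,\qquad r^{-1}|(l'-l)(x_0)|+|\nabla(l'-l)|\le C_*\gamma .
\end{equation}
\end{lem}

\begin{proof}
Let $v,G,\cA$ be as in Section \ref{sec:local}. Lemma \ref{lem:cacc} and then \eqref{a3} give
\[
\int_{Q_{1/2}}W(v)+W(\D v)\le(C_1\gamma)^2,\qquad
\int_{Q_{1/2}}|G-\cA\D v|\le C\varepsilon\gamma+C_\varepsilon\gamma^2+Cr^\beta\le(C\varepsilon+C'_\varepsilon\delta)\gamma .
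\]
Here $C_1\ge1$, and none of the constants depends on $\theta$ or $\delta$. First choose $\theta\le1/8$ with $C_0C_1^2\theta^2\le\theta^{2\beta}$, which is possible because $\beta<1$. This fixes $\kappa$ in Lemma \ref{lem:affine}. Then choose $\varepsilon$, and finally $\delta<1/C_1$, so that $C\varepsilon+C'_\varepsilon\delta\le\kappa$. Lemma \ref{lem:affine} applies with $C_1\gamma$ in place of $\gamma$. The function $l'(x)=l(x)+r\,m((x-x_0)/r)$ satisfies \eqref{step} with $C_*=C_0C_1$.
\end{proof}

\begin{lem}[Iteration]\label{lem:iter}
For every $z_0\in\cR$ there are an open neighborhood $U\subset Q$ of $z_0$ and constants $r,C>0$ with the following property. For each $z\in U$ there is an affine function $l_z$ such that $|\nabla l_z|\le C$ and
\begin{equation}\label{camp}
\fint_{Q_\varrho(z)}|u-l_z|\le C\varrho^{1+\beta}\qquad\text{for }0<\varrho\le r .
\end{equation}
\end{lem}

\begin{proof}
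Choose $M$ so that $M-1$ exceeds the upper limit in the definition of $\cR$ at $z_0$. Take $\theta,\delta,C_*$ from Lemma \ref{lem:step}, and fix $\gamma\in(0,\delta]$ with $C_*\gamma\le1-\theta^\beta$.

Consider $l(x)=(u)_{z_0,r}+(\nabla u)_{z_0,r}(x-x_0)$. The corresponding $v$ has mean zero, and $\|\nabla v\|_{L^p(Q_1)}\to0$ along a sequence $r\to0$. By Lemma \ref{lem:poin}, $E(z_0,r,l)\to0$ along this sequence. We can therefore fix $r$ with $r^\beta\le\delta\gamma$ such that
\[
Q_r(z)\Subset Q,\qquad |l|_x<M-1,\qquad E(z,r,l)<\gamma^2
\]
for $z=z_0$. By continuity in $z=(x,t)$, these conditions hold with the same $r$ and $l$ for all $z$ in a neighborhood $U$ of $z_0$.

Fix $z\in U$ and put $r_n=\theta^nr$, $\gamma_n=\theta^{\beta n}\gamma$ and $l_0=l$. Repeated use of Lemma \ref{lem:step} gives affine functions $l_n$ with
\[
E(z,r_n,l_n)\le\gamma_n^2,\qquad r_n^{-1}|(l_{n+1}-l_n)(x)|+|\nabla(l_{n+1}-l_n)|\le C_*\gamma_n .
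\]
Indeed, \eqref{hyp} holds at every step, because $r_n^\beta\le\delta\gamma_n$ and $|l_n|_x\le M-1+C_*\sum_{j<n}\gamma_j\le M$.

Consequently $l_n$ converges to an affine function $l_z$ with $|\nabla l_z|\le M$, and on $B_{r_n}(x)$
\[
|l_z-l_n|\le C_*r_n\sum_{j\ge n}\gamma_j\le Cr_n\gamma_n .
\]
Also $\fint_{Q_{r_n}(z)}|u-l_n|\le r_n\gamma_n$, and $r_n\gamma_n=\gamma r^{-\beta}r_n^{1+\beta}$. This proves \eqref{camp} for $\varrho=r_n$. For $r_{n+1}<\varrho<r_n$ it follows, with a larger constant, from $Q_\varrho(z)\subset Q_{r_n}(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lebesgue's differentiation theorem holds for the cylinders $Q_\varrho(z)$, so $\cR$ has full measure. Let $\tilde Q$ be the union of the neighborhoods $U$ from Lemma \ref{lem:iter}, each shrunk to have $d_2$-diameter at most the corresponding $r/2$. It suffices to prove regularity in one such $U$. By \eqref{camp}, $u(z)=l_z(x)$ at every Lebesgue point $z=(x,t)\in U$. We use this formula as the representative of $u$.

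Let $z=(x,t)$ and $z'=(x',t')$ be distinct points of $U$, and put $\varrho=d_2(z-z')$. If $t'\le t$, then $Q_\varrho(z')\subset Q_{2\varrho}(z)$, and \eqref{camp} gives
\[
\fint_{B_\varrho(x')}|l_z-l_{z'}|\le\fint_{Q_\varrho(z')}|u-l_{z'}|+2^{d+2}\fint_{Q_{2\varrho}(z)}|u-l_z|\le C\varrho^{1+\beta}.
\]
All norms on the space of affine functions are equivalent, so by scaling
\[
|(l_z-l_{z'})(x)|+|(l_z-l_{z'})(x')|+\varrho\,|\nabla l_z-\nabla l_{z'}|\le C\varrho^{1+\beta}.
\]
This inequality is symmetric in $z$ and $z'$, so it also holds if $t'>t$. Since $u(z')=l_{z'}(x')$ and $u(z)+\nabla l_z\,(x'-x)=l_z(x')$, we obtain
\begin{equation}\label{final}
|u(z')-u(z)-\nabla l_z\,(x'-x)|\le C\,d_2(z-z')^{1+\beta},\qquad |\nabla l_z-\nabla l_{z'}|\le C\,d_2(z-z')^\beta .
\end{equation}
The first inequality shows that $u$ is differentiable in $x$ with $\nabla u(z)=\nabla l_z$. As $\nabla l_z$ is bounded, it also shows that $u\in C^{1,\frac12}(U)$. The second inequality then says that $\nabla u\in C^{\beta,\frac\beta2}(U)$.
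\end{proof}

\section{Conclusions}

The proof is quantitative: the thresholds in Lemma \ref{lem:step} can be computed from $M$ and the data in \eqref{growth}--\eqref{cont}. Estimate \eqref{final} also shows that on $\tilde Q$ the solution is locally H\"older continuous in time with exponent $(1+\beta)/2$.

The special form of $\D$ matters only in the inequality $|(\nu\otimes k)^s|^2\ge\frac12|\nu|^2|k|^2$ used below. With $\nabla$ in place of $\D$ and $\R^{N\times d}$ in place of $\Sym$, the same proof gives the corresponding partial regularity result for full gradients, known from \cite{DM,DMS}. We have not treated $p<2$ or degenerate systems, for which we refer to \cite{Sch,OSS} in the full-gradient case.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
For $\nu,k\in\R^d$,
\[
a(k)\nu\cdot\nu=\cA(\nu\otimes k)^s\cdot(\nu\otimes k)^s\ge\lambda|(\nu\otimes k)^s|^2\ge\tfrac\lambda2|k|^2|\nu|^2 .
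\]
Differentiating $|e^{-ta(k)}\nu|^2$ in $t$, we find that the operator norm of $e^{-ta(k)}$ is at most $e^{-\lambda t|k|^2/2}$. The entries of $a$ are quadratic polynomials, and
\[
\partial_{k_j}e^{-ta}=-\int_0^te^{-(t-s)a}\,(\partial_{k_j}a)\,e^{-sa}\,ds .
\]
By induction, for $0\le t\le1$ every $k$-derivative of $e^{-ta(k)}$ is bounded by a polynomial in $|k|$ times $e^{-\lambda t|k|^2/2}$. Hence $\Phi=\Gamma(1)$ is a Schwartz function whose seminorms are controlled by $d,\lambda,\Lambda$.

By homogeneity, $\Gamma(x,t)=t^{-d/2}\Phi(x/\sqrt t)$ for $t>0$. Therefore
\[
\partial_t^i\nabla^j\Gamma(x,t)=t^{-n/2}\Psi(x/\sqrt t),\qquad n=d+2i+j,
\]
where $\Psi$ is again a Schwartz function with controlled seminorms. The bound $|\Psi(y)|\le C(1+|y|)^{-n}$ gives \eqref{kernel}. The faster decay of $\Psi$ shows that all derivatives of $\Gamma$ tend to zero as $t\downarrow0$, locally uniformly in $x\ne0$. So the extension by zero is smooth away from the origin. Finally, \eqref{kernel2} follows from $|\nabla\Gamma(x,t)|\le C(|x|+\sqrt t)^{-d-1}$.
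\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:alg}]
Write $u=u(z)$, $u_0=l(x_0)$, $q_0=\D l$ and $\xi=\D v$, so that
\[
G=A(z,u,q_0+\xi)-A(z_0,u_0,q_0).
\]
We have $d_2(z-z_0)+|u-u_0|\le r(2+M+|v|)$. Hence, for $|q|\le M+1$,
\begin{equation}\label{freeze}
|A(z,u,q)-A(z_0,u_0,q)|\le C\big(d_2(z-z_0)+|u-u_0|\big)^\beta\le Cb .
\end{equation}
The first inequality here is \eqref{hold} if $|u-u_0|\le1$, and follows from \eqref{growth} otherwise.

Since $1+s|\xi|\le(M+2)(1+|q_0+s\xi|^2)^{1/2}$ for $s\ge0$, condition \eqref{ell} gives
\[
\big(A(z,u,q_0+\xi)-A(z,u,q_0)\big)\cdot\xi\ge c|\xi|^2\int_0^1(1+s|\xi|)^{p-2}\,ds\ge cW(\xi).
\]
Together with \eqref{freeze} for $q=q_0$ and Young's inequality, this proves \eqref{a1}.

Given $\varepsilon>0$, choose $\sigma\in(0,1]$ such that $\omega_{M+1}\le\varepsilon$ on $(0,\sigma]$. If $|\xi|\le\sigma$, then \eqref{freeze} for $q=q_0+\xi$ and \eqref{cont} give
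\[
|G-\cA\xi|\le Cb+|A(z_0,u_0,q_0+\xi)-A(z_0,u_0,q_0)-\cA\xi|\le Cb+\varepsilon|\xi| .
\]
If $|\xi|>\sigma$, then \eqref{growth} and $|\cA|\le L_M$ give
\[
|G-\cA\xi|\le C(1+|\xi|^{p-1})\le C_\varepsilon\min\{|\xi|^{p-1},|\xi|^p\}.
\]
These two bounds prove \eqref{a3}. Taking $\varepsilon=1$ in them proves \eqref{a2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGIK} M. B\"arlin, F. Gmeineder, C. Irving, J. Kristensen, $\mathcal A$-harmonic approximation and partial regularity, revisited, arXiv:2212.12821.

\bibitem{Bur} J. Burczak, Almost everywhere H\"older continuity of gradients to non-diagonal parabolic systems, arXiv preprint (2012); Manuscripta Math. 144 (2014), 51--90.

\bibitem{Caf} L. A. Caffarelli, Interior a priori estimates for solutions of fully non-linear equations, Ann. of Math. 130 (1989), 189--213.

\bibitem{Cam} S. Campanato, Equazioni paraboliche del secondo ordine e spazi $\mathcal L^{2,\theta}(\Omega,\delta)$, Ann. Mat. Pura Appl. 73 (1966), 55--102.

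\bibitem{DiB} E. DiBenedetto, Degenerate Parabolic Equations, Springer, New York, 1993.

\bibitem{DM} F. Duzaar, G. Mingione, Second order parabolic systems, optimal regularity, and singular sets of solutions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 705--751.

\bibitem{DMS} F. Duzaar, G. Mingione, K. Steffen, Parabolic systems with polynomial growth and regularity, Mem. Amer. Math. Soc. 214 (2011), no. 1005.

\bibitem{FILV} M. Foss, T. Isernia, C. Leone, A. Verde, $\mathcal A$-caloric approximation and partial regularity for parabolic systems with Orlicz growth, arXiv:2203.11046.

\bibitem{GS} M. Giaquinta, M. Struwe, On the partial regularity of weak solutions of nonlinear parabolic systems, Math. Z. 179 (1982), 437--451.

\bibitem{GK} F. Gmeineder, J. Kristensen, Partial regularity for BV minimizers, Arch. Ration. Mech. Anal. 232 (2019), 1429--1473.

\bibitem{OSS} J. Ok, G. Scilla, B. Stroffolini, Partial regularity for degenerate parabolic systems with general growth via caloric approximations, arXiv:2307.14779.

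\bibitem{SC} L. Saloff-Coste, Pseudo-Poincar\'e inequalities and applications to Sobolev inequalities, in: Around the Research of Vladimir Maz'ya I, Springer, New York, 2010.

\bibitem{Sch} C. Scheven, Partial regularity for subquadratic parabolic systems by $\mathcal A$-caloric approximation, Rev. Mat. Iberoam. 27 (2011), 751--801.

\bibitem{Tru} N. S. Trudinger, A new approach to the Schauder estimates for linear elliptic equations, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 52--59.

\end{thebibliography}
\end{document}
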